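\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\cE}{\mathcal E}
\newcommand{\Car}{\mathsf C}

\begin{document}

\title[Hopf actions and centers of quantizations]{Finite dimensional Hopf actions and centers of quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Walton proved that semisimple Hopf actions on a filtered quantization $B$ factor through groups, provided that the reductions of $B$ modulo large primes are PI. We strengthen this in two ways. First, under the same hypothesis, every finite dimensional Hopf action on $B$ preserves the center of the division algebra of fractions of $B$, and factors through a group if and only if its restriction to this center does. Second, we prove the PI hypothesis for all filtered quantizations of conical symplectic singularities. Thus, unconditionally, every finite dimensional Hopf action on such a quantization factors through a group.
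\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. A \emph{filtered quantization} is a $\mathbb Z_+$-filtered $k$-algebra $B$ such that $\gr B=O(X)$ is a finitely generated commutative domain. We write $Q$ for the division algebra of fractions of $B$, and $Z$ for the center of $Q$. The algebra $B$ has an order $B_R$ over a finitely generated ring $R\subset k$ \cite[Lemma~2.1]{EW}, so each homomorphism $\psi:R\to\Fp$ gives a reduction $B_\psi=B_R\otimes_R\Fp$. One says that $B$ has \emph{PI reductions} if, for some order, $B_\psi$ satisfies a polynomial identity whenever $p$ is large.

Building on work with Cuadra on Weyl algebras \cite{CEW1,CEW2}, Etingof and Walton showed that if $B$ has PI reductions, then semisimple Hopf actions on $B$ factor through groups \cite[Theorem~1.2]{EW}. The purpose of this paper is to remove the semisimplicity assumption in general, and the PI assumption for a large class of quantizations.

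\subsection{Hopf actions and the center}
Nonsemisimple Hopf algebras can act on commutative domains without factoring through groups. Our first result says that the center is the only source of such actions on $B$.

\begin{theorem}[Theorem~\ref{center}]\label{introcenter}
Let $B$ be a filtered quantization with PI reductions, acted on by a finite dimensional Hopf algebra $H$. Then $Z$ is $H$-stable, and the action on $B$ factors through a group if and only if the action on the field $Z$ does.
\end{theorem}

Semisimple actions on fields factor through groups \cite[Theorem~1.3]{EW1}, so this contains \cite[Theorem~1.2]{EW}. It also shows that all finite dimensional Hopf actions factor through groups when $Z=k$. That conclusion was known under a nondegeneracy condition on the centers of the reductions of $B$ modulo all prime powers \cite[Theorem~1.7]{EW}, which implies $Z=k$ (Remark~\ref{nondeg}). Our proof does not use prime powers. The idea of locating the field of definition of the image of the Galois map comes from \cite{EW1,CEW2,EW3}. Here we take this image over $Q$ itself, and use reduction modulo $p$ only to test its coordinates for centrality.

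\subsection{Quantizations of symplectic singularities}
Whether every filtered quantization has PI reductions was asked in \cite{CEW1}; see also \cite[Question~1.1]{Et}. The answer is positive for the examples in \cite[Corollary~1.3]{EW}, for iterated Hopf Ore extensions \cite{BZ}, when $\dim X\le2$ \cite{Bell}, and when $\gr B$ is a polynomial algebra in three variables with finite dimensional homogeneous components \cite{BL}. We give a criterion which holds in any dimension and depends only on the Poisson variety $X$.

If $B$ is noncommutative, let $\nu\ge1$ be maximal with $[F_iB,F_jB]\subset F_{i+j-\nu}B$ for all $i,j$. The commutator induces a Poisson bracket of degree $-\nu$ on $O(X)$. The \emph{symplectic locus} of $X$ is the open set where $X$ is smooth and this bracket is nondegenerate. Forms and vector fields on it are graded compatibly with $O(X)$.

\begin{theorem}[Theorem~\ref{symp}]\label{introsymp}
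Let $B$ be a filtered quantization. Suppose that the symplectic locus $U\subset X$ has complement of codimension at least two, and carries no nonzero homogeneous $2$-form of degree $\le0$. Then $B$ has PI reductions, and every finite dimensional Hopf action on $B$ factors through a group.
\end{theorem}

\begin{corollary}[Corollary~\ref{conical}]
Every finite dimensional Hopf action on a filtered quantization of a conical symplectic singularity factors through a group.
\end{corollary}

No compatibility between the action and the filtration is required. The corollary covers all the quantizations classified by Losev \cite{Lo}, for instance those of the affinizations of covers of nilpotent orbits. Central lifts of $p$-th powers, and their link with the Cartier operator, go back to Bezrukavnikov and Kaledin \cite{BK}, and the center is studied order by order in \cite{Et}. The point here is that, for an arbitrary quantization, the first obstruction to such lifts is a global $2$-form of nonpositive degree.

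\begin{remark}
We do not remove the PI hypothesis from Theorem~\ref{introcenter} for arbitrary $X$, and we do not settle \cite[Question~1.1]{Et} in general.
\end{remark}

Section~2 treats Hopf actions and Section~3 treats PI reductions.

\section{Finite dimensional Hopf actions and the center}

In this section $B$ is any left and right Ore domain over $k$, with division algebra of fractions $Q$, and $Z$ is the center of $Q$. We fix a Hopf algebra $H$ with basis $h_1,\dots,h_d$ acting on $B$. By \cite[Theorem~2.2]{SV}, a finite dimensional Hopf action on an Ore domain, in any characteristic, extends uniquely to its division algebra of fractions. So we have an algebra homomorphism
\[
\rho:Q\to Q\otimes H^*,\qquad \rho(x)=\sum_i (h_i\cdot x)\otimes h_i^*.
\]

\subsection{Preparatory results}
An \emph{order} of $B$ over a finitely generated ring $R\subset k$ is a finitely generated $R$-subalgebra $B_R$, projective over $R$, with $B_R\otimes_Rk=B$. Enlarging $R$ to $R'$ means replacing $B_R$ by $B_R\otimes_RR'$.

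\begin{definition}
A homomorphism $\psi:R\to\Fp$ is \emph{good} if $p>d$ and $B_\psi$ is a PI domain whose PI degree is coprime to $d!$. We say that $B$ satisfies $(P_d)$ if it has an order such that, after any enlargement of $R$, each nonzero $f\in R$ has $\psi(f)\ne0$ for some good $\psi$.
\end{definition}

\begin{example}\label{filt}
A filtered quantization with PI reductions satisfies $(P_d)$ for all $d$. Indeed, $\gr B_\psi$ is a domain for all $\psi$ in a dense open subset of $\operatorname{Spec}R$ \cite[9.7.7]{EGA}, and then the PI degree of $B_\psi$ is a power of $p$ \cite[Corollary~3.2]{Et}.
\end{example}

Bars will denote reduction at $\psi$. Since $B_R$ is projective, $(P_d)$ implies:
\begin{itemize}
\item[$(*)$] any finitely many nonzero elements of $B_R$ have nonzero reductions at some good $\psi$.
\end{itemize}

\begin{lemma}[{\cite[Lemma~3.2, Proposition~3.3(i)]{CEW1}}]\label{cew}
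Let a Hopf algebra $H'$ of dimension $d$ over an algebraically closed field act on a division algebra $D$ with center $C$. Then $D$ has dimension at most $d$ over $D^{H'}$ on either side. If $D$ has finite degree coprime to $d!$, then $C$ is $H'$-stable and $D=CD^{H'}$.
\end{lemma}

\begin{lemma}\label{test}
Let $a\ne0$ and $a'$ be elements of an Ore domain $A$. Each of $a'a^{-1}$ and $a^{-1}a'$ is central in $\Frac A$ if and only if $axa'=a'xa$ for all $x\in A$.
\end{lemma}

\begin{proof}
For $c=a'a^{-1}$, the identity says that $c$ commutes with $ax$ for all $x\in A$. Taking $x=1$, we see that this is equivalent to $c$ commuting with $A$. The other case is symmetric.
\end{proof}

\subsection{The image of the Galois map}
Let $W\subset Q\otimes H^*$ be the left $Q$-span of $\rho(B)$. For $0\ne b\in B$, right multiplication by $\rho(b)$ is an injective, hence bijective, linear endomorphism of $W$. Therefore $W$ contains $\rho(Q)$.

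\begin{proposition}\label{galois}
Assume that $B$ satisfies $(P_d)$. Then:
\begin{enumerate}
\item[(i)] $W=Q\otimes_Z\cE$ for a commutative semisimple $Z$-subalgebra $\cE$ of $Z\otimes H^*$;
\item[(ii)] $Z$ is $H$-stable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) After renumbering the $h_i$, the space $W$ has a basis
\[
\beta_i=1\otimes h_i^*+\sum_{j>r}c_{ji}\otimes h_j^*,\qquad 1\le i\le r.
\]
Write $c_{ji}=a_{ji}a^{-1}$ with $a_{ji},a\in B$. As $\rho(x)=\sum_{i\le r}(h_i\cdot x)\beta_i$, we have
\begin{equation}\label{rel}
(h_j\cdot x)a=\sum_{i\le r}(h_i\cdot x)a_{ji}\qquad(x\in B,\ j>r).
\end{equation}
Pick $x_1,\dots,x_r\in B$ such that the $\rho(x_l)$ form a basis of $W$. Then there are a matrix $M$ over $B$ and an element $0\ne b\in B$ with
\begin{equation}\label{rank}
M\,(h_i\cdot x_l)_{1\le l,i\le r}=b\cdot\mathrm{Id},
\end{equation}
where $l$ indexes rows. Enlarge $R$ so that $B_R$ contains all these elements, and so that $\bigoplus_iRh_i$ is a Hopf order acting on $B_R$. This is possible since $B_R$ is finitely generated.

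Let $\psi$ be good, with $\bar a,\bar b\ne0$. The reduced Hopf algebra $H_\psi$ acts on $D=\Frac B_\psi$. Let $C$ be the center of $D$, and let $\overline W$ be the left $D$-span of $\rho(B_\psi)$; as above, it contains $\rho(D)$. Define $\bar\beta_i$ using the coefficients $\bar c_{ji}=\bar a_{ji}\bar a^{-1}$. By \eqref{rel}, $\overline W$ lies in the span of the $\bar\beta_i$, and by \eqref{rank} it has dimension at least $r$. So the $\bar\beta_i$ are a basis of $\overline W$.

On the other hand, Lemma~\ref{cew} gives $\rho(C)\subset C\otimes H_\psi^*$ and $D=CD^{H_\psi}$. For $c\in C$ and $u\in D^{H_\psi}$ we have $\rho(cu)=(u\otimes1)\rho(c)$. Hence $\overline W=D\otimes_C\overline\cE$, where $\overline\cE$ is the $C$-span of $\rho(C)$. Projection to the first $r$ coordinates is an isomorphism $\overline W\to D^r$, so it restricts to an isomorphism $\overline\cE\to C^r$. Thus the $\bar\beta_i$ form a basis of $\overline\cE$, and $\bar c_{ji}\in C$.

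Moreover, $\overline\cE$ is the image of the algebra map
\[
C\otimes_{C^{H_\psi}}C\to C\otimes H_\psi^*,\qquad c\otimes c'\mapsto(c\otimes1)\rho(c').
\]
Since $[C:C^{H_\psi}]\le d<p$, it is a commutative separable $C$-algebra.

We now return to characteristic zero. For $x\in B_R$, Lemma~\ref{test} shows that $axa_{ji}-a_{ji}xa$ reduces to zero at every $\psi$ as above. By $(*)$ it is zero, so $c_{ji}\in Z$. Let $\cE$ be the $Z$-span of the $\beta_i$.

Let $P$ be a polynomial over $R$ of degree at most $N$. By centrality, $P(c_{ji})a^N$ lies in $B_R$ and reduces to $P(\bar c_{ji})\bar a^N$. Hence, by $(*)$, $P(c_{ji})=0$ if and only if $P(\bar c_{ji})=0$ for all $\psi$ as above. The conditions that $\cE$ contains $1$, is closed under products, and is commutative are polynomial equations of this kind, so they hold. The discriminant of the trace form of $\cE$ is also such a polynomial, and its reductions are nonzero. So $\cE$ is semisimple.

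(ii) Let $z=a'a^{-1}\in Z$, and write $h_l\cdot z=b^{-1}u_l$ for all $l$, where now $a,a',b,u_l$ are new elements of $B$. Then
\[
\Big(\sum_lu_l\otimes h_l^*\Big)\rho(a)=(b\otimes1)\rho(a').
\]
Enlarge $R$ and reduce this identity at a good $\psi$ with $\bar a,\bar b\ne0$. We get $h_l\cdot(\bar a'\bar a^{-1})=\bar b^{-1}\bar u_l$. The element $\bar a'\bar a^{-1}$ is central by Lemma~\ref{test}, so $\bar b^{-1}\bar u_l$ is central by Lemma~\ref{cew}. Lemma~\ref{test} and $(*)$ now give $b^{-1}u_l\in Z$.
\end{proof}

\subsection{The result on Hopf actions}

\begin{theorem}\label{center}
Suppose that $B$ satisfies $(P_d)$; for example, let $B$ be a filtered quantization with PI reductions. Then $Z$ is $H$-stable, and the action of $H$ on $B$ factors through a group if and only if its action on $Z$ does.
\end{theorem}

\begin{proof}
Stability is Proposition~\ref{galois}(ii), and ``only if'' is clear. So assume that $H$ acts on $Z$ through a Hopf surjection $\pi:H\to kG$, where $G$ is a finite group of automorphisms of $Z$, with identity $e$.

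Let $Z\otimes H$ act on $Q$ by $(z\otimes h)(x)=z(h\cdot x)$. By Proposition~\ref{galois}(i), the kernel of this action is $J=\cE^\perp$. So $A=(Z\otimes H)/J=\cE^*$ is both a space of operators on $Q$ and a coalgebra over $Z$, and $t(xy)=\sum t_{(1)}(x)t_{(2)}(y)$ for $t\in A$. We will show that $J$ is defined over $k$.

\smallskip
\emph{Step 1: group-like elements.} Let $t_1,\dots,t_r$ be a basis of $A$. The vectors $(t_i(x))_i$, $x\in Q$, span $Q^r$ as a left vector space. Hence if $q_i\in Q$ and $\sum_i t_i(x)q_i=0$ for all $x$, then all $q_i$ vanish. Applying this twice, we see that $\sum t\otimes t'\in A\otimes_ZA$ is determined by the function $(x,y)\mapsto\sum t(x)t'(y)$.

Let $K$ be an algebraic closure of $Z$, and use the subscript $K$ for extension of scalars from $Z$ to $K$. It follows that an element of $A_K$ is group-like if and only if it defines a unital ring homomorphism $Q\to Q_K$. Since $\cE$ is commutative and semisimple, the group-like elements form a basis of $A_K$.

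\smallskip
\emph{Step 2: a grading.} Put
\[
H_g=\{h\in H:(\pi\otimes1)\Delta(h)=g\otimes h\}.
\]
Then $H=\bigoplus_gH_g$ is a $G$-graded algebra, and $h\cdot(zx)=g(z)(h\cdot x)$ for $h\in H_g$, $z\in Z$, $x\in Q$. By linear independence of characters, $J=\bigoplus_gJ_g$ and $A=\bigoplus_gA_g$, where $A_g$ consists of the $g$-semilinear operators in $A$.

We claim that $1\in H_gH_{g^{-1}}$ for all $g$. For $h\in H_g$ we have $\pi(h)=\varepsilon(h)g$. As $\pi$ is surjective, some $h\in H_g$ has $\varepsilon(h)=1$. Coassociativity gives $\Delta(H_g)\subset H_g\otimes H$, so $1=\sum h_{(1)}S(h_{(2)})\in H_gH$. Taking components of degree $e$ proves the claim. Since $J$ is stable under right multiplication by $H$, we obtain $J_g\subset J_gH_{g^{-1}}H_g\subset J_eH_g$. Thus
\begin{equation}\label{JeH}
J=J_eH.
\end{equation}

\smallskip
\emph{Step 3: $A_e$ is semisimple.} Let $\gamma\in A_K$ be group-like. Its restriction to $Z$ is both a ring homomorphism $Z\to K$ and a $K$-linear combination of elements of $G$, so it equals some $g\in G$. Then $\gamma$ is $g$-semilinear, so $\gamma\in(A_g)_K$. Therefore $(A_e)_K$ has a basis $\Gamma$ consisting of group-like elements.

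Now $(A_e)_K$ is an algebra of $K$-linear operators on $Q_K$, and by Step~1, $\Gamma$ is the set of unital algebra endomorphisms in it. So $\Gamma$ is a finite monoid. Its elements are injective because $Q_K$ is a simple ring, so $\Gamma$ is a group. Hence $(A_e)_K=K\Gamma$ is semisimple, and so is $A_e$.

\smallskip
\emph{Step 4: conclusion.} Since $H_e$ acts $Z$-linearly, $J_e$ is a two-sided ideal of the tensor product algebra $Z\otimes H_e$. By Step~3 it contains $Z\otimes\operatorname{rad}H_e$. As $H_e/\operatorname{rad}H_e$ is a product of matrix algebras over $k$, the ideal $J_e$ is defined over $k$. By \eqref{JeH}, $J=Z\otimes I$, where $I$ is the annihilator of $Q$ in $H$.

Thus $\cE=Z\otimes I^\perp$. So $I^\perp\subset H^*$ is a commutative subalgebra, and it is a subcoalgebra because $I$ is an ideal. A subbialgebra of a finite dimensional Hopf algebra is a Hopf subalgebra. Hence $H/I$ is a finite dimensional cocommutative Hopf algebra over $k$, that is, a group algebra.
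\end{proof}

\begin{corollary}\label{cases}
If $B$ satisfies $(P_d)$, then the action factors through a group in each of the following cases:
\begin{enumerate}
\item[(i)] $H$ is semisimple;
\item[(ii)] $H$ acts trivially on $Z$, for instance if $Z=k$;
\item[(iii)] $B^H\subset B$ is an $H^*$-Hopf-Galois extension.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), the action on $Z$ factors through a group by \cite[Theorem~1.3]{EW1}. Case (ii) is immediate. In case (iii), $W=Q\otimes H^*$, so $H^*$ is commutative by Proposition~\ref{galois}(i).
\end{proof}

\begin{remark}\label{nondeg}
Nondegeneracy in the sense of \cite[Definition~1.6]{EW} implies $Z=k$. Indeed, the identity of Lemma~\ref{test} shows that a central fraction $a'a^{-1}$ stays central modulo every $p^m$. By nondegeneracy, its reduction modulo almost every $p$ is a scalar, which forces $a'\in ka$. So Corollary~\ref{cases} contains \cite[Theorems~1.2, 1.7 and~3.1]{EW}.
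\end{remark}

\begin{remark}
The proofs of \cite[Theorems~4.1, 6.1 and~6.4]{EW} construct good homomorphisms for quantum polynomial algebras, twisted homogeneous coordinate rings of abelian varieties, and Sklyanin algebras, under the hypotheses of coprimality with $d!$ stated there. So Theorem~\ref{center} applies to these algebras too, and gives a nonsemisimple statement of the kind anticipated in \cite[Remark~1.12]{EW}.
\end{remark}

\section{Quantizations of symplectic singularities}

\subsection{A PI criterion in positive characteristic}

\begin{theorem}\label{charp}
Let $F$ be an algebraically closed field of characteristic $p>2$, and let $1\le\nu<p$. Let $A$ be a $\mathbb Z_+$-filtered $F$-algebra such that $\gr A=O(X)$ is a finitely generated commutative domain and $[F_iA,F_jA]\subset F_{i+j-\nu}A$. Let $U\subset X$ be a nonempty smooth $\mathbb G_m$-stable open set on which the induced bracket of degree $-\nu$ is nondegenerate. If $U$ has no nonzero homogeneous $2$-form of degree $\le0$, then $A$ is PI.
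\end{theorem}

We begin with notation. The filtration degree extends to $\Frac A$; let $\widehat Q$ be the completion. Its associated graded ring $L$ is obtained from $O(X)$ by inverting all nonzero homogeneous elements, and $\deg[x,y]\le\deg x+\deg y-\nu$ on $\widehat Q$. If $\deg x\le m$, we call the image of $x$ in $L_m$ its \emph{symbol in degree $m$}.

The set $U$ is covered by principal open sets $X_s$ with $s$ homogeneous. Choose a lift $\tilde s\in A$ of $s$, and let $A_s\subset\widehat Q$ be the closure of $\bigcup_n\tilde s^{-n}A$. Iterating the identity
\[
a\tilde s^{-1}=\tilde s^{-1}a+\tilde s^{-1}[\tilde s,a]\tilde s^{-1}
\]
shows that $A_s$ is a subalgebra, and $\gr A_s=O(X_s)$. By completeness, an element of $A_s$ with invertible symbol is invertible. In particular, $A_s\subset A_{ss'}$.

For $g\in O(X_s)$ put $\xi_g=\{g,-\}$. Call $z\in A_s$ \emph{$N$-central of weight $m$} if $\deg z\le m$ and
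\[
\deg[z,x]\le m+\deg x-N\qquad\text{for all }x\in\widehat Q.
\]
In this case $\ad z$ induces a derivation $\delta_z$ of $L$ of degree $m-N$. It preserves $O(X_s)$ and, by the Jacobi identity, it is a derivation of the bracket. By nondegeneracy, the formula
\[
\alpha_z(\xi_g)=\delta_z(g)
\]
defines a $1$-form $\alpha_z$ on $X_s$, of degree $m-N+\nu$. This form is closed, since
\[
d\alpha_z(\xi_f,\xi_g)=\{f,\delta_zg\}+\{\delta_zf,g\}-\delta_z\{f,g\}=0.
\]
It vanishes exactly when $z$ is $(N+1)$-central of weight $m$. If $u\in A_s$ has degree at most $m-N+\nu$, with symbol $u_0$ in that degree, then $u$ is $N$-central of weight $m$ and
\begin{equation}\label{exact}
\alpha_u=-du_0.
\end{equation}

We use the following standard facts about the smooth affine variety $X_s$ (see \cite[\S7.1]{Ka}). A function with zero differential is a $p$-th power. The Cartier operator $\Car$ from closed $1$-forms to $1$-forms is additive, satisfies $\Car(f^p\alpha)=f\Car(\alpha)$, and has kernel the exact forms. For a vector field $\xi$,
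\begin{equation}\label{cartier}
(\Car\alpha)(\xi)^p=\alpha(\xi^p)-\xi^{p-1}(\alpha(\xi)).
\end{equation}
In particular, if $\alpha$ is homogeneous of degree $n$, then $\Car\alpha$ has degree $n/p$, and is zero unless $p\mid n$.

\begin{proof}[Proof of Theorem~\ref{charp}]
We prove the following statement by induction on $N\ge p\nu$.
\begin{itemize}
\item[$(S_N)$] Let $X_s\subset U$, let $f\in O(X_s)$ be homogeneous of degree $i$, and let $\tilde f\in A_s$ be a lift of $f$. Then there is $u\in A_s$ with $\deg u\le pi-(p-1)\nu$ such that $\tilde f^p+u$ is $N$-central of weight $pi$.
\end{itemize}
Since $\ad(\tilde f^p)=(\ad\tilde f)^p$, the statement $(S_{p\nu})$ holds with $u=0$.

Assume $(S_N)$. By a \emph{lift of $f^p$} we will mean an element $z\in A_s$ which is $N$-central of weight $pi$ and has symbol $f^p$ in degree $pi$. We claim that $\alpha_z$ is exact for every such $z$.

\smallskip
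\emph{Step 1: $\Car\alpha_z$ depends only on $f$.} It suffices to show that $\alpha_y$ is exact whenever $y\in A_s$ is $N$-central of weight $m$ and $\deg y<m$. If $\deg y\le m-N+\nu$, this follows from \eqref{exact}. Otherwise $\deg[y,x]<\deg y+\deg x-\nu$ for all $x\neq0$, so the leading symbol of $y$ is Poisson central. It then has zero differential, and so equals $g^p$ for a homogeneous $g\in O(X_s)$.

By $(S_N)$ there is a lift $y'$ of $g^p$. Its weight $\deg y$ is less than $m$, so $y'$ is $(N+1)$-central of weight $m$. Thus replacing $y$ by $y-y'$ lowers the degree without changing $\alpha_y$. After finitely many replacements we reach the first case.

\smallskip
\emph{Step 2: a global tensor.} Put $\theta(f)=\Car\alpha_z$, where $z$ is a lift of $f^p$. Let $z'$ be a lift of $g^p$. Then $zz'$ is a lift of $(fg)^p$, with $\alpha_{zz'}=f^p\alpha_{z'}+g^p\alpha_z$. If $f$ and $g$ have the same degree, then $z+z'$ is a lift of $(f+g)^p$. Finally, $\lambda^pz$ is a lift of $(\lambda f)^p$ for $\lambda\in F$. Hence $\theta$ extends to an $F$-linear derivation $O(X_s)\to\Omega^1(X_s)$.

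These derivations agree on overlaps, because $A_s\subset A_{ss'}$. So the formula
\[
\eta(\xi_f,\xi)=\theta(f)(\xi)
\]
defines a section $\eta$ of $\Omega^1\otimes\Omega^1$ over $U$. The form $\alpha_z$ has degree $pi-(N-\nu)$. If $p\nmid N-\nu$, then $\theta=0$ and the claim is proved.

Suppose that $p\mid N-\nu$. Since $N-\nu\ge(p-1)\nu>p\nu-p$, we have $N-\nu\ge p\nu$. Therefore $N>p\nu$, and $\eta$ is homogeneous of degree
\[
\nu-\frac{N-\nu}{p}\le0.
\]

\smallskip
\emph{Step 3: $\eta$ is a $2$-form.} Let $f,g\in O(X_s)$ be homogeneous of degrees $i,j$. Take lifts $z_f=\tilde f^p+u_f$ and $z_g=\tilde g^p+u_g$ as in $(S_N)$, and put $\alpha=\alpha_{z_f}$. Let $w$ be the symbol of $u_g$ in degree $pj-(p-1)\nu$. As $N>p\nu$, the leading terms of $(\ad\tilde g)^p$ and $\ad u_g$ cancel, that is, $\xi_g^p=-\xi_w$. Next,
\[
[z_f,z_g]=(\ad\tilde g)^{p-1}\big([z_f,\tilde g]\big)+[z_f,u_g].
\]
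Both summands have degree at most $pi+pj-N-(p-1)\nu$. By \eqref{cartier}, the symbol of $[z_f,z_g]$ in this degree is
\[
\xi_g^{p-1}(\alpha(\xi_g))+\alpha(\xi_w)
=\xi_g^{p-1}(\alpha(\xi_g))-\alpha(\xi_g^p)
=-\eta(\xi_f,\xi_g)^p.
\]
The commutator is skew-symmetric, hence so is $\eta$. Since $p$ is odd, $\eta$ is a $2$-form on $U$. Its degree is nonpositive, so $\eta=0$. Thus $\theta=0$, which proves the claim.

\smallskip
\emph{Step 4: conclusion.} By the claim, $\alpha_z=du_0$ with $u_0$ homogeneous of degree $pi-N+\nu\le pi-(p-1)\nu$. By \eqref{exact}, adding to $z$ an element of $A_s$ with symbol $u_0$ makes it $(N+1)$-central. This proves $(S_{N+1})$.

Starting from $\tilde f^p$, the successive corrections have degrees tending to $-\infty$. They therefore converge to a central element of $\widehat Q$ with symbol $f^p$. So the center $\widehat Z$ of $\widehat Q$ is a closed subfield such that $\gr\widehat Z$ contains $f^p$ for all homogeneous $f\in L$. Then $L$ is a finitely generated $\gr\widehat Z$-module. By completeness, lifts of finitely many homogeneous generators span $\widehat Q$ over $\widehat Z$. Hence $\widehat Q$, and with it $A$, is PI.
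\end{proof}

\subsection{Results in characteristic zero}

\begin{theorem}\label{symp}
Let $B$ be a filtered quantization with $\gr B=O(X)$. Suppose that the symplectic locus $U$ has complement of codimension at least two in $X$, and has no nonzero homogeneous $2$-form of degree $\le0$. Then $B$ has PI reductions, $Z=k$, and every finite dimensional Hopf action on $B$ factors through a group.
\end{theorem}

\begin{proof}
Let $Y\to X$ be the normalization. It is $\mathbb G_m$-equivariant, finite, and an isomorphism over $U$. By the codimension hypothesis, $H^0(U,\Omega^2)$ is the double dual of the finitely generated graded $O(Y)$-module $\Omega^2(Y)$.

Choose an order $B_R$ and models $X_R,Y_R,U_R$, with $U_R$ smooth over $R$ and the bracket nondegenerate on it. Invert in $R$ the primes up to $\max(2,\nu)$. After inverting one more element, we may assume by \cite[\S9]{EGA} that, for every $\psi:R\to\Fp$, the scheme $X_\psi$ is integral, $Y_\psi$ is integral and normal, and $Y_\psi\setminus U_\psi$ has codimension at least two.

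By generic freeness, we may also assume that the double dual $M_R$ of $\Omega^2(Y_R/R)$ is free over $R$, and that its formation commutes with passing to the fibers. The graded module $M_R$ embeds in $H^0(U,\Omega^2)$, so it vanishes in degrees $\le0$. Hence so does $H^0(U_\psi,\Omega^2)=M_R\otimes_R\Fp$. Theorem~\ref{charp} now shows that every $B_\psi$ is PI.

Let $0\ne z\in Z$. Its leading symbol is a Poisson central rational function on $X$. It has zero differential, so it is a constant $\lambda\in k^\times$. If $z\ne\lambda$, then $z-\lambda$ is a nonzero central element of negative degree, which contradicts what we have just shown. So $Z=k$, and the last assertion follows from Corollary~\ref{cases}(ii).
\end{proof}

A \emph{conical symplectic singularity} is a normal affine variety $X$ with the following structure. The algebra $O(X)$ is $\mathbb Z_+$-graded with $O(X)_0=k$, and $X_{\rm reg}$ has a homogeneous symplectic form which extends to a regular $2$-form on a resolution. A filtered quantization of $X$ is required to induce the corresponding Poisson bracket.

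\begin{corollary}\label{conical}
Let $B$ be a filtered quantization of a conical symplectic singularity $X$. Then $B$ has PI reductions, and every finite dimensional Hopf action on $B$ factors through a group.
\end{corollary}

\begin{proof}
Here $U=X_{\rm reg}$, and its complement has codimension at least two by normality. It remains to show that a homogeneous $2$-form $\eta$ on $U$ of degree $m\le0$ is zero. By the Lefschetz principle we may take $k=\mathbb C$.

The variety $X$ has rational Gorenstein, hence klt, singularities \cite[Proposition~1.3]{Be}. By a theorem of Kebekus \cite[Theorem~1.3 and \S5]{Ke}, forms on the smooth locus of a klt variety can be pulled back along any morphism from a smooth variety. This pull-back is compatible with composition, and agrees with the usual one over the smooth locus.

The $\mathbb G_m$-action extends to a morphism $\mu:\mathbb A^1\times U\to X$, which sends $\{0\}\times U$ to the vertex. Let $E$ be the Euler vector field. On $\mathbb G_m\times U$ we have
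\[
\mu^*\eta=t^m\eta+t^{m-1}\,dt\wedge\iota_E\eta .
\]
This form is regular along $t=0$, so $\eta=0$ if $m<0$. If $m=0$, its restriction to $\{0\}\times U$ is $\eta$. But $\mu|_{\{0\}\times U}$ factors through a point, so again $\eta=0$.
\end{proof}

\end{document}
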